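\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}{}[theorem]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\bF}{\mathbb F}
\newcommand{\bK}{\mathbb K}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\elem}{\varepsilon}
\DeclareMathOperator{\PG}{PG}
\DeclareMathOperator{\AG}{AG}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diag}{diag}

\begin{document}
\sloppy

\title[Excluding a geometry or a line]{Excluding a geometry or a line
from matroids over a non-prime field}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $\bF$ be a finite field that is not prime, let $q$ be the order of
its largest proper subfield, and write $|\bF|=q^s$. For each projective
or affine geometry $N$ over $\bF$ and all large $n$, we determine the
maximum size of a simple rank-$n$ $\bF$-representable matroid with no
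$N$-minor, and we describe the extremal matroids. If $s\ge 3$ and $N$ has
rank $t+1$, then the maximum is $\frac{q^{n+k}-1}{q-1}$, where
$k=t(s-1)-1$. The answer was previously known for fields of square order.
We also treat projective geometries over subfields. Finally, for every
field $\bF$ of characteristic $p>0$ and every $\ell\ge p$, we determine,
up to an additive constant, the maximum size of a simple rank-$n$
$\bF$-representable matroid with no $(\ell+2)$-point line minor.
\end{abstract}

\maketitle

\section{Introduction}

We find the densest matroids over a non-prime finite field that do not
have a given projective or affine geometry as a minor. For a minor-closed
class $\cM$ of matroids, the \emph{growth rate function} $h_{\cM}(n)$ is
the largest size of a simple matroid in $\cM$ of rank at most $n$. A simple
matroid $M\in\cM$ is \emph{extremal} if $|M|=h_{\cM}(r(M))$.

Computing these functions is the central problem of Kung's
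survey~[\ref{kung}]. Over a finite field $\bF$, the basic case is to
exclude a projective geometry, since every proper minor-closed class of
$\bF$-representable matroids omits one. Nelson~[\ref{nelson}] solved this
case, for large $n$, when $|\bF|$ is a square. Nelson and
Walsh~[\ref{nw}] solved it, together with the affine case, when $|\bF|$ is
prime, subject to a structural hypothesis of Geelen, Gerards and Whittle.
Our main theorem covers all of the remaining finite fields.

\begin{theorem}\label{main1}
Let $\bF$ be a finite field that is not prime, let $\bF_q$ be its largest
proper subfield, and let $s=[\bF:\bF_q]$. Let $t\ge 1$ be an integer, let
$N$ be $\PG(t,\bF)$ or $\AG(t,\bF)$, and let $k=t(s-1)-1$. If $\cM$ is the
class of $\bF$-representable matroids with no $N$-minor, then, for all
sufficiently large $n$,
\[
h_{\cM}(n)=
\begin{cases}
\dfrac{q^{n+k}-1}{q-1} & \text{if } s\ge 3,\\[3mm]
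\dfrac{q^{n+k}-1}{q-1}-q\,\dfrac{q^{2k}-1}{q^2-1} & \text{if } s=2.
\end{cases}
\]
\end{theorem}

For example, a simple $\bF_8$-representable matroid of large rank $n$ with
no $\PG(2,8)$-minor has at most $2^{n+3}-1$ elements, and this is best
possible. When $s\ge 3$, the extremal matroids of large rank $n$ are
exactly those given by the $(n+k)$-dimensional $\bF_q$-subspaces that span
$\bF^n$ and are scattered, as defined in Section~\ref{prelim}. The formula
for $s=2$ is Nelson's.

One may also exclude a geometry over a non-prime subfield $\bF_0$ of $\bF$.
Let $\bF_q$ be the largest subfield of $\bF$ that does not contain $\bF_0$,
let $\bK$ be the subfield generated by $\bF_0$ and $\bF_q$, and let
\begin{equation}\label{params}
m=[\bF:\bF_q],\qquad s=[\bK:\bF_q],\qquad q_0=|\bF_0\cap \bF_q|.
\end{equation}
Every subfield that properly contains $\bF_q$ contains $\bK$, so $s$ is
prime and $m$ is a power of $s$.

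\begin{theorem}\label{main2}
Let $\bF_0$ be a non-prime subfield of a finite field $\bF$, with $q,m,s$
and $q_0$ as above. Let $t\ge 2$ be an integer, let $k=t(m-1)-m/s$, and let
$\cM$ be the class of $\bF$-representable matroids with no
$\PG(t,\bF_0)$-minor. For all sufficiently large $n$,
\begin{enumerate}[(i)]
\item $h_{\cM}(n)\le \frac{q^{n+k}-1}{q-1}$,
\item if $q_0>m/s$, then $h_{\cM}(n)=\frac{q^{n+k}-1}{q-1}-qd$, where
$d\ge 0$ is an integer that does not depend on $n$, and
\item if $m=s$, then $h_{\cM}(n)$ is given by the formula in
Theorem~\ref{main1}.
\end{enumerate}
\end{theorem}

Part (iii) applies to every non-prime subfield if $\bF$ has squarefree
degree over its prime field. Part (ii) applies to every non-prime subfield
if the characteristic is at least this degree.

Our last result concerns lines, and allows $\bF$ to be infinite. Geelen and
Nelson~[\ref{gn1}] found the eventual growth rate function for the class of
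all matroids with no $U_{2,\ell+2}$-minor. For complex-representable
matroids the problem was solved in large rank by Geelen, Nelson and
Walsh~[\ref{gnw}], and the upper bound was extended to all ranks by Kroeker
and Lund~[\ref{kl}]. Over a field of characteristic $p>0$, the growth is
exponential precisely when $\ell\ge p$, and the problem is trivial when
$\ell\ge|\bF|$.

\begin{theorem}\label{main3}
Let $\bF$ be a field of characteristic $p>0$, and let $\ell$ be an integer
with $p\le\ell<|\bF|$. Let $\bF_q$ be the largest subfield of $\bF$ of
order at most $\ell$, and let $k=\lfloor\log_q\ell\rfloor-1$. If $\cM$ is
the class of $\bF$-representable matroids with no $U_{2,\ell+2}$-minor,
then there is an integer $d$ with $0\le d\le\frac{q^k-1}{q-1}$ such that
\[h_{\cM}(n)=\frac{q^{n+k}-1}{q-1}-qd\]
for all sufficiently large $n$. Moreover, $d=0$ if
$\ell+1\ge\frac{q^{k+2}-1}{q-1}$.
\end{theorem}

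The range $\ell<q^2+q$ can be handled by the results of Geelen and Nelson
in~[\ref{gn2}]. The same authors later proved~[\ref{gn3}] that every
exponential growth rate function is eventually of the form
$\frac{q^{n+k}-1}{q-1}-qd$. They also showed that $k$ and $d$ are
computable, in principle, for any one class defined by a finite field and
finitely many simple excluded minors. Their theorem is our starting point;
our contribution is to find the parameters.

Theorem~\ref{main1} is a complete answer in large rank, but the other two
theorems leave some cases open. We do not determine $d$ in
Theorem~\ref{main2}(ii) when $m>s$, or in Theorem~\ref{main3} when
$\ell+1<\frac{q^{k+2}-1}{q-1}$. When $q_0\le m/s$, Theorem~\ref{main2}
gives only an upper bound.

\section{Preliminaries}\label{prelim}

The proofs have three steps. In this section we show that the extremal
matroids come from $\bF_q$-subspaces of $\bF^n$. We then contract points of
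such a subspace so as to concentrate its excess dimension in a minor of
small rank. The process can get stuck, and Section~\ref{weights} shows that
this happens only in the presence of a geometry over a larger field.
Finally, we construct subspaces that meet the resulting bounds.

Matroid terminology is as in Oxley~[\ref{oxley}], and $\elem(M)$ is the
number of points of $M$. From now on, $\bF$ is a field with a finite
subfield $\bF_q$, and we abbreviate $\frac{q^j-1}{q-1}$ to $[j]$.

A \emph{$q$-space} is a finite $\bF_q$-subspace $U$ of a vector space over
$\bF$. We write $\dim U$ for its dimension over $\bF_q$, and $\bF U$ for
its span over $\bF$. The \emph{rank} $r(U)$ is the dimension of $\bF U$
over $\bF$, and the \emph{defect} of $U$ is $\delta(U)=\dim U-r(U)$. A
\emph{point} of $U$ is a subspace $P=\bF u$ with $0\ne u\in U$, and its
\emph{weight} is $w(P)=\dim(U\cap P)$. The points of $U$ are the elements
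of a simple $\bF$-representable matroid $M(U)$; finite geometers call this
set of points a \emph{linear set}. Following~[\ref{bl}], we say that $U$ is
\emph{scattered} if all of its points have weight $1$.

A \emph{contraction} of $U$ is the image of $U$ in the quotient of $\bF U$
by the $\bF$-span of a subset of $U$. The following facts are immediate.
\begin{itemize}
\item $\sum_P[w(P)]=[\dim U]$. Thus $|M(U)|\le[\dim U]$, with equality if
and only if $U$ is scattered.
\item Contracting a point of weight $w$ lowers the rank by $1$ and the
defect by $w-1$.
\item Up to isomorphism, the simple minors of $M(U)$ are the spanning
restrictions of the matroids $M(U')$, where $U'$ is a contraction of $U$.
\end{itemize}
In particular,
\begin{equation}\label{minorbound}
\elem(N)\le[r(N)+\delta(U)]\qquad\text{for every minor $N$ of $M(U)$.}
\end{equation}

We quote three theorems. The first is part of the Growth Rate
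Theorem~[\ref{gkw}].

\begin{theorem}\label{grt}
If $\cM$ is a minor-closed class that omits some line $U_{2,j}$, then
either $h_{\cM}(n)=O(n^2)$, or there is a prime power $q$ such that $\cM$
contains all $\bF_q$-representable matroids and $h_{\cM}(n)=O(q^n)$.
\end{theorem}

In the second case, $\cM$ is \emph{base-$q$ exponentially dense}. A
\emph{$k$-element projection} of a matroid $G$ is a matroid $\widehat G/K$
of rank $r(G)-k$, where $|K|=k$ and $\widehat G\setminus K=G$. The next
result is Theorem~1.2 of~[\ref{gn3}].

\begin{theorem}\label{densest}
If $\cM$ is base-$q$ exponentially dense, then there are integers
$k,d\ge 0$ such that $h_{\cM}(n)=[n+k]-qd$ for all sufficiently large $n$.
Each extremal matroid in $\cM$ of sufficiently large rank is isomorphic to
the simplification of a $k$-element projection of a projective geometry
over $\bF_q$.
\end{theorem}

We also use the fundamental theorem of projective geometry, in the form due
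to Faure and Fr\"olicher; see~[\ref{faure}].

\begin{theorem}\label{ftpg}
Let $X$ and $V$ be vector spaces over fields $\bF'$ and $\bF$. Let $g$ be a
map from the points of the projective space of $X$ to those of $V$ that
sends each line either to a single point or injectively into a line. If the
image of $g$ is not contained in a line, then $g$ is induced by an
injective map $X\to V$ that is semilinear with respect to an embedding of
$\bF'$ in $\bF$.
\end{theorem}

Consequently, if $t\ge 2$ and $\bF'$ is finite, then $\PG(t,\bF')$ is
$\bF$-representable only when $\bF'$ is a subfield of $\bF$. In that case
each representation consists, in suitable coordinates, of the points
$\bF v$ with $0\ne v\in(\bF')^{t+1}$.

The link between projections and linear sets in the next lemma is familiar
in finite geometry; compare~[\ref{lp}].

\begin{lemma}\label{reduction}
Let $\cM$ be a minor-closed class of $\bF$-representable matroids that
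omits some line and contains all $\bF_q$-representable matroids. Suppose
that, for each finite subfield $\bF'$ of $\bF$ with $|\bF'|>q$, some
$\bF'$-representable matroid is not in $\cM$. Then there are integers
$k',d\ge 0$ such that, for all sufficiently large $n$, we have
$h_{\cM}(n)=[n+k']-qd$, and each rank-$n$ extremal matroid is isomorphic to
$M(U)$ for a $q$-space $U$ of defect $k'$.
\end{lemma}

\begin{proof}
By Theorem~\ref{grt}, the class $\cM$ is base-$q'$ exponentially dense for
some $q'\ge q$. Since $\PG(2,q')\in\cM$, the field $\bF_{q'}$ is a subfield
of $\bF$, and so $q'=q$. Let $k'$ and $d$ be given by
Theorem~\ref{densest}.

Let $M$ be extremal of large rank $n$. Then $M$ is isomorphic to the
simplification of a $k'$-element projection $M'$ of $G=\PG(n+k'-1,q)$.
Every flat of $M'$ is a flat of $G$. If $M'$ had a loop $e$, we would have
$|M|\le\elem(G/e)=[n+k'-1]<h_{\cM}(n)$, so $M'$ is loopless.

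A representation of $M$ in $\bF^n$ now gives a map from the points of $G$
to the points of $\PG(n-1,\bF)$. Each line of $G$ has rank at most $2$ in
$M'$, and if two of its elements are parallel in $M'$, then all of them
are. Hence Theorem~\ref{ftpg} applies. The image of the resulting
semilinear map is a $q$-space $U$ of dimension $n+k'$ with $M(U)\cong M$.
\end{proof}

Lastly, we recall Moore's determinant; see~[\ref{ln}, Lemma~3.51]. If
$z_1,\dots,z_\nu$ lie in a commutative ring containing $\bF_q$, then
\[
\det\big(z_h^{q^i}\big)_{0\le i<\nu,\ 1\le h\le\nu}
=\prod_{c}(c_1z_1+\dots+c_\nu z_\nu),
\]
where $c$ runs over the nonzero vectors in $\bF_q^\nu$ whose last nonzero
entry is $1$. In a field, this determinant is nonzero exactly when
$z_1,\dots,z_\nu$ are linearly independent over $\bF_q$.

\section{Points of weight one}\label{weights}

We can contract a point without losing defect only if it has weight $1$.
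This section contains one lemma for the case that such a point exists, and
one for the case that it does not. For finite $\bF$, the first is due to De
Beule and Van de Voorde~[\ref{dv}]. The second was proved by Csajb\'ok,
Marino and Pepe~[\ref{cmp}] when $[\bF:\bF_q]\le q$. We need both lemmas
for all $q$ and $\bF$, so we include proofs. The degree counting below is a
determinantal version of the R\'edei polynomial method used in~[\ref{dv}].

Throughout this section, $U$ is a $q$-space with $\bF U=\bF^r$, where
$r\ge 2$, and $u_1,\dots,u_\nu$ is a basis of $U$ over $\bF_q$. Let
$\Omega$ be obtained from $\bF$ by adjoining indeterminates
$\alpha_1,\dots,\alpha_r,\beta_1,\dots,\beta_r$. For $v\in\bF^r$, let
$a(v)=\sum_i\alpha_iv_i$ and $b(v)=\sum_i\beta_iv_i$. If $v\ne 0$, then
$a(v)\ne 0$, and we call $b(v)/a(v)$ the \emph{slope} of $v$. Two nonzero
vectors have the same slope if and only if they are proportional, so we may
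also speak of the slope of a point.

For $0\le i<\nu$, define row vectors of length $\nu$ by
\[
a_i=\big(a(u_h)^{q^i}\big)_h,\qquad b_i=\big(b(u_h)^{q^i}\big)_h,\qquad
\xi_i=b_i-Y^{q^i}a_i,
\]
where $Y$ is a further indeterminate. By Moore's formula,
$a_0,\dots,a_{\nu-1}$ is a basis of $\Omega^\nu$. Let $\Delta\in\Omega[Y]$
be the determinant with rows $\xi_0,\dots,\xi_{\nu-1}$. Moore's formula,
applied to $z_h=b(u_h)-Ya(u_h)$, shows that $\Delta$ has degree $[\nu]$ and
that its roots are the slopes of the points of $U$. The slope of a point
$P$ has multiplicity $[w(P)]$.

For $1\le j<\nu$, let $\Delta_j$ be the determinant whose rows are $a_0$,
$b_0$, and the $\xi_i$ with $i\notin\{0,j\}$. Thus
\begin{equation}\label{degree}
\deg\Delta_j\le[\nu]-1-q^j.
\end{equation}
Changing the basis of $U$ multiplies each of these determinants by a
nonzero constant.

\begin{lemma}\label{order}
Let $P$ be a point of $U$ with weight $w$ and slope $y$. Then $\Delta_j$ is
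divisible by $(Y-y)^{[w]-1}$. If $j<w$, then it is divisible by
$(Y-y)^{[w]}$.
\end{lemma}

\begin{proof}
We may take $u_1,\dots,u_w$ in $P$. Replace the row $b_0$ by $b_0-ya_0$,
whose first $w$ entries are zero. The first $w$ entries of $\xi_i$ are
divisible by $(Y-y)^{q^i}$. Each nonzero term in the expansion of
$\Delta_j$ uses at least $w-1$ of the rows $\xi_i$ in the first $w$
columns, and so vanishes at $y$ to order at least $q+\dots+q^{w-1}=[w]-1$.
If $j<w$, then one of these rows has index at least $w$, and the order is
at least $q^w>[w]$.
\end{proof}

\begin{lemma}\label{manypoints}
If $U$ has a point of weight $1$, then $|M(U)|\ge q^{\nu-1}+1$.
\end{lemma}

\begin{proof}
Choose $u_1$ in a point of weight $1$, and let $y$ be its slope. In the
determinant $\Delta_{\nu-1}(y)$, replace $b_0$ by $b_0-ya_0$. The only
nonzero entry in the first column is then $a(u_1)$. The complementary minor
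is the Moore determinant of the elements $b(u_h)-ya(u_h)$ with $h\ge 2$.
These are independent over $\bF_q$, since the map $u\mapsto b(u)-ya(u)$ on
$U$ has kernel $\bF_qu_1$. Hence $\Delta_{\nu-1}\ne 0$. By
Lemma~\ref{order} and~(\ref{degree}),
\[
[\nu]-|M(U)|=\sum_P\big([w(P)]-1\big)\le\deg\Delta_{\nu-1}
\le[\nu]-1-q^{\nu-1},
\]
and the lemma follows.
\end{proof}

\begin{lemma}\label{stuck}
If $U$ has no point of weight $1$, then $\bF$ has a finite subfield $\bF'$,
properly containing $\bF_q$, such that every nonzero vector in the
$\bF'$-span of $U$ lies in a point of $U$. In particular, $M(U)$ has a
$\PG(r-1,\bF')$-restriction.
\end{lemma}

\begin{proof}
Let $w$ be the least weight of a point of $U$; thus $2\le w<\nu$. For
$I\subseteq\{0,\dots,\nu-1\}$, let $\rho(I)$ be the dimension of the
$\Omega$-span of $\{a_i,b_i:i\in I\}$. The $a_i$ are independent, so
$\rho(I)\ge|I|$. Call $I$ \emph{tight} if $\rho(I)=|I|$. Since $\rho$ is
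submodular, the intersection of two tight sets is tight.

\begin{claim}
There is a tight set $I$ that contains $0$ and none of $1,\dots,w-1$.
\end{claim}

\begin{proof}[Proof of claim:]
Let $1\le j<w$. By Lemma~\ref{order}, the polynomial $\Delta$ divides
$\Delta_j$, so~(\ref{degree}) gives $\Delta_j=0$. Expand $\Delta_j$ by
linearity in each row $\xi_i$. Different choices of $a_i$ or $b_i$
contribute different powers of $Y$, so each of the resulting determinants
is zero. Therefore the family that consists of two copies of
$\{a_0,b_0\}$, and one copy of $\{a_i,b_i\}$ for each $i\notin\{0,j\}$, has
no independent transversal.

By Rado's theorem (see~[\ref{oxley}]), some subfamily has a union whose
rank is less than the number of its members. As $\rho(I)\ge|I|$ for all
$I$, this subfamily includes both copies of $\{a_0,b_0\}$, and its set
$I_j$ of indices is tight. We have $0\in I_j$ and $j\notin I_j$, so
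$I=I_1\cap\dots\cap I_{w-1}$ satisfies the claim.
\end{proof}

Since $U$ has points of different slopes, $\rho(\{0\})=2$, and so
$I\ne\{0\}$. Hence
\[\bF'=\{\mu\in\bF:\mu^{q^i}=\mu\text{ for all }i\in I\}\]
is a finite subfield of $\bF$ containing $\bF_q$.

By tightness, there is a matrix $B\in\Omega^{I\times I}$ such that
$b_i=\sum_{j\in I}B_{ij}a_j$ for each $i\in I$. Let
\[A(Y)=B-\diag\big(Y^{q^i}:i\in I\big).\]
When the rows $\xi_0,\dots,\xi_{\nu-1}$ are written in the basis
$a_0,\dots,a_{\nu-1}$, they form a block triangular matrix with $A(Y)$ as a
diagonal block. Thus $\det A(Y)$ divides $\Delta$.

Consider a nonzero vector $v=\sum_h\mu_hu_h$ with all $\mu_h\in\bF'$, and
let $y$ be its slope. For $i\in I$, the inner products of $(\mu_h)_h$ with
$a_i$ and $b_i$ are $a(v)^{q^i}$ and $b(v)^{q^i}$. It follows that
\begin{equation}\label{kernel}
\big(a(v)^{q^i}\big)_{i\in I}\ \text{ is a nonzero vector in the kernel of
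$A(y)$.}
\end{equation}
So $\Delta(y)=0$, and $v$ lies in a point of $U$. Applying this to the
$\bF'$-span of a basis of $\bF^r$ contained in $U$ gives a
$\PG(r-1,\bF')$-restriction. It remains to show that $\bF'\ne\bF_q$.

\begin{claim}
If $y$ is the slope of a point of weight $w$, then the kernel of $A(y)$ has
dimension at most $1$.
\end{claim}

\begin{proof}[Proof of claim:]
Otherwise there is an invertible matrix $T$ over $\Omega$ such that two
columns of $A(y)T$ are zero. In row $i$ of $A(Y)T$, the entries in these
columns are divisible by $(Y-y)^{q^i}$. Each term in the expansion of
$\det(A(Y)T)$ uses one of these columns in a row $i\ne 0$, and $i\ge w$ by
the choice of $I$. So $(Y-y)^{q^w}$ divides $\Delta$. But $y$ is a root of
$\Delta$ of multiplicity $[w]<q^w$.
\end{proof}

A point of weight $w$ contains nonzero vectors $u$ and $\lambda u$ of $U$
with $\lambda\notin\bF_q$. By~(\ref{kernel}) and the second claim, the
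vectors $(a(u)^{q^i})_{i\in I}$ and $(\lambda^{q^i}a(u)^{q^i})_{i\in I}$
are proportional. As $0\in I$, this gives $\lambda^{q^i}=\lambda$ for all
$i\in I$. Thus $\lambda\in\bF'-\bF_q$.
\end{proof}

\section{Finding a geometry}

We now show that a large defect forces a minor of the kind that we are
excluding.

\begin{lemma}\label{concentrate}
Let $U$ be a $q$-space and let $t$ be an integer with $1\le t\le r(U)$.
Then either
\begin{enumerate}[(i)]
\item $U$ has a contraction of rank $t$ and defect $\delta(U)$, or
\item $M(U)$ has a $\PG(t,\bF')$-minor for a finite subfield $\bF'$ of
$\bF$ that properly contains $\bF_q$.
\end{enumerate}
\end{lemma}

\begin{proof}
Among the contractions of $U$ with defect $\delta(U)$ and rank at least
$t$, choose $U'$ of least rank. If $r(U')>t$, then $U'$ has no point of
weight $1$, and Lemma~\ref{stuck} gives the second outcome.
\end{proof}

\begin{lemma}\label{findline}
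Let $U$ be a $q$-space of rank at least $2$. Then $M(U)$ has a rank-$2$
minor with at least $q^{\delta(U)+1}+1$ points, or a $\PG(1,\bF')$-minor
for a finite subfield $\bF'$ of $\bF$ that properly contains $\bF_q$.
\end{lemma}

\begin{proof}
By Lemma~\ref{concentrate}, we may assume that $r(U)=2$. Now
$\dim U=\delta(U)+2$, and either Lemma~\ref{manypoints} or
Lemma~\ref{stuck} applies.
\end{proof}

For geometries of higher rank, we set one dimension aside before
contracting.

\begin{lemma}\label{findpg}
Let $\bF$ be finite, and let $\bK$ be a subfield with
$\bF_q\subsetneq\bK$ that lies in every subfield properly containing
$\bF_q$. Let $m=[\bF:\bF_q]$ and $s=[\bK:\bF_q]$, let $t\ge 1$, and let
$k=t(m-1)-m/s$. If $U$ is a $q$-space with $\delta(U)>k$ and
$r(U)>\max(t,m(k+1))$, then $M(U)$ has a $\PG(t,\bK)$-minor.
\end{lemma}

\begin{proof}
Let $r=r(U)$. Choose coordinates so that $\bF_q^r\subseteq U\subseteq\bF^r$.
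By passing to a subspace, we may assume that $U$ is spanned over $\bF_q$ by
$\bF_q^r$ and $k+1$ further vectors, and that $\delta(U)=k+1$. Each of the
further vectors is an $\bF$-linear combination of $m$ vectors in $\bF_q^r$.
Since $r>m(k+1)$, they all lie in $\bF X$ for some hyperplane $X$ of
$\bF_q^r$. Taking $z\in\bF_q^r-X$, we obtain $U=U_0\oplus\bF_qz$, where
$U_0$ has rank $r-1\ge t$ and defect $k+1$, and $z\notin\bF U_0$.

Apply Lemma~\ref{concentrate} to $U_0$. The second outcome gives the
result, so we may assume that $U_0$ has a contraction $U_1$ of rank $t$ and
dimension $t+k+1=tm-m/s+1$. Over $\bF_q$, the codimension of $U_1$ in
$\bF U_1$ is $m/s-1$. If $\omega_1,\dots,\omega_s$ is a basis of $\bK$ over
$\bF_q$, then
\[
\{v:\bK v\subseteq U_1\}=\omega_1^{-1}U_1\cap\dots\cap\omega_s^{-1}U_1
\]
has codimension at most $m-s$. A proper $\bF$-subspace has codimension at
least $m$, so this set contains a basis $v_1,\dots,v_t$ of $\bF U_1$.

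Now $U_1\oplus\bF_qz$ is a contraction of $U$ of rank $t+1$, and it
contains $\bK v_1+\dots+\bK v_t+\bF_qz$. Every nonzero vector in the
$\bK$-span of $v_1,\dots,v_t,z$ has a nonzero multiple in this last set.
Hence $M(U)$ has a $\PG(t,\bK)$-minor.
\end{proof}

\section{Constructions}

Our first lemma supplies the densest $q$-spaces of a given defect.

\begin{lemma}\label{scattered}
Let $k\ge 0$ and $n\ge 2k$ be integers. If $[\bF:\bF_q]\ge 3$, then there
is a scattered $q$-space of rank $n$ and defect $k$. If $[\bF:\bF_q]=2$,
then there are $q$-spaces of rank $n$ and defect $k$, and each of them has
exactly $[n+k]-q\frac{q^{2k}-1}{q^2-1}$ points.
\end{lemma}

\begin{proof}
Suppose that $1,\alpha,\beta\in\bF$ are independent over $\bF_q$, and let
$S=\bF_q^2+\bF_q(\alpha,\beta)$. A point of $S$ of weight at least $2$
would contain a nonzero vector $(x,y)\in\bF_q^2$ and a vector
$(x'+\alpha,y'+\beta)$ with $x',y'\in\bF_q$. Then
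$y(x'+\alpha)=x(y'+\beta)$, which forces $x=y=0$. So $S$ is scattered. A
direct sum of scattered $q$-spaces is scattered, and the direct sum of $k$
copies of $S$ with $\bF_q^{n-2k}$ has rank $n$ and defect $k$.

Now suppose that $\bF=\bF_q+\bF_q\omega$ has degree $2$. The space
$\bF^k\oplus\bF_q^{n-k}$ has rank $n$ and defect $k$. If $U$ is any such
space, then its points of weight $2$ are the points of the $\bF$-subspace
$U\cap\omega^{-1}U$. Since $U+\omega^{-1}U=\bF U$, this subspace has
dimension $2k$ over $\bF_q$. Thus there are $\frac{q^{2k}-1}{q^2-1}$ points
of weight $2$, each of which contributes $q+1$ to
$\sum_P[w(P)]=[n+k]$.
\end{proof}

At the other extreme, we can put all of the defect in one point. For a
nonzero finite $\bF_q$-subspace $W$ of $\bF$, let $C(W,n)$ be the $q$-space
$W\oplus\bF_q^{n-1}\subseteq\bF^n$. Its linear set is usually called a
\emph{club}.

\begin{lemma}\label{club}
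Let $U$ be a contraction of $C(W,n)$, and let $\Pi$ be a $2$-dimensional
$\bF$-subspace spanned by vectors of $U$. Then $\Pi$ has a basis $e,f$ such
that each point of $U$ in $\Pi$ is either $\bF e$ or $\bF(xe+f)$ for some
$x\in W$.
\end{lemma}

\begin{proof}
We first check that either $\delta(U)=0$, or $U=We\oplus X$ with
$\delta(X)=0$ and $e\notin\bF X$. It suffices to consider the effect on
$We\oplus X$ of contracting one nonzero vector $u=xe+v$, where $x\in W$ and
$v\in X$. If $v=0$, the result has defect $0$. If $v\ne 0$, write
$X=\bF_qv\oplus X'$. Then $We\oplus X=We\oplus\bF_qu\oplus X'$, and the
result is a copy of $We\oplus X'$.

If $U=We\oplus X$ and $e\in\Pi$, then $U\cap\Pi=We\oplus\bF_qf$ for some
$f\in X$, as required. If $U=We\oplus X$ and $e\notin\Pi$, then projection
along $e$ is injective on $\Pi$ and sends $U\cap\Pi$ into $X$. In this
case, and also when $\delta(U)=0$, the space $U\cap\Pi$ has defect $0$, so
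it equals $\bF_qf'\oplus\bF_qf$ for some $f',f$. The basis $x^{-1}f',f$,
for any nonzero $x\in W$, then satisfies the lemma.
\end{proof}

For the rest of this section, $\bF$ is finite, $\bF_0$ is a non-prime
subfield, and $\bF_q,\bK,m,s$ and $q_0$ are as in~(\ref{params}). We write
$\Tr$ for the trace from $\bF$ to $\bF_q$. Counting points does not suffice
to exclude a geometry over $\bF_0$, so we use the following observation.

\begin{lemma}\label{identity}
Let $\Phi$ be a polynomial over $\bF$ in variables $Y_{i,j}$, for
$1\le i\le r$ and $0\le j<s$, of degree less than $q_0$ in each variable.
If $\Phi$ vanishes under the substitution $Y_{i,j}=x_i^{q^j}$ for every
$x\in\bF_0^r$, then $\Phi=0$.
\end{lemma}

\begin{proof}
We have $|\bF_0|=q_0^s$, and the maps $x\mapsto x^{q^j}$ for $0\le j<s$
restrict to the $s$ automorphisms of $\bF_0$ over $\bF_0\cap\bF_q$. So,
after reordering the variables, we may use the substitution
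$Y_{i,j}=x_i^{q_0^j}$ instead. This takes distinct monomials of $\Phi$ to
distinct monomials of degree less than $|\bF_0|$ in each $x_i$. Such
monomials are linearly independent as functions on $\bF_0^r$.
\end{proof}

\begin{lemma}\label{primeindex}
If $m=s$ and $t\ge 2$, and $U$ is a $q$-space with
$\delta(U)\le t(s-1)-1$, then $M(U)$ has no $\PG(t,\bF_0)$-minor.
\end{lemma}

\begin{proof}
Suppose that it has such a minor. By contracting, choosing coordinates with
Theorem~\ref{ftpg}, and enlarging the space if necessary, we obtain a
$q$-space $U'\subseteq\bF^{t+1}$ of dimension $ts$ such that $\bF v$ is a
point of $U'$ for each nonzero $v\in\bF_0^{t+1}$. Since $U'$ has
codimension $s$, there are $\bF$-linear forms $\phi_1,\dots,\phi_s$ with
\[U'=\{v:\Tr(\phi_1(v))=\dots=\Tr(\phi_s(v))=0\}.\]
For nonzero $v\in\bF^{t+1}$, it follows that $\bF v$ is a point of $U'$ if
and only if $\phi_1(v),\dots,\phi_s(v)$ are dependent over $\bF_q$; that
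is, if and only if $\det(\phi_h(v)^{q^j})=0$.

This determinant is a polynomial of degree at most $1$ in each of the
quantities $v_i^{q^j}$, and it vanishes on $\bF_0^{t+1}$. By
Lemma~\ref{identity}, it is the zero polynomial. So every point of
$\PG(t,\bF)$ is a point of $U'$. This is impossible, because $U'$ has at
most $[ts]<q^{ts}$ points.
\end{proof}

When $m>s$ we use a cone over a club. Fix a basis $c_1,\dots,c_{m/s}$ of
$\bF$ over $\bK$, and let
\[W_0=\{x\in\bF:\Tr(c_1x)=\dots=\Tr(c_{m/s}x)=0\}.\]
Thus $\dim W_0=m-m/s$.

\begin{lemma}\label{nosubline}
If $q_0>m/s$, then no M\"obius transformation over $\bF$ maps
$\bF_0\cup\{\infty\}$ into $W_0\cup\{\infty\}$.
\end{lemma}

\begin{proof}
Suppose that $\mu$ is such a transformation. If $\infty$ is in the image of
$\bF_0\cup\{\infty\}$, then, by composing with a M\"obius transformation
over $\bF_0$, we may assume that $\mu(x)=\alpha+\beta x$ with $\beta\ne 0$.
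Then $\beta\bF_0\subseteq W_0$, and taking $\bF_q$-spans gives
$\beta\bK\subseteq W_0$. So $\Tr$ vanishes on $\sum_h\beta c_h\bK=\bF$, a
contradiction.

Otherwise $\mu(x)=\alpha+\beta/(x-\gamma)$ with $\beta\ne 0$ and
$\gamma\notin\bF_0$. Since $\alpha=\mu(\infty)\in W_0$, we have
$\beta/(x-\gamma)\in W_0$ for all $x\in\bF_0$. Let $c$ be one of the $c_h$.
Take variables $Y_0,\dots,Y_{s-1}$, read their subscripts modulo $s$, and
put
\[
\Phi=\sum_{i=0}^{m-1}(c\beta)^{q^i}
\prod_{\substack{0\le j<m\\ j\ne i}}\big(Y_j-\gamma^{q^j}\big).
\]
For $x\in\bF_0$, the value $x^{q^j}$ depends only on $j$ modulo $s$. Under
the substitution $Y_j=x^{q^j}$, the polynomial $\Phi$ becomes a multiple of
$\Tr(c\beta/(x-\gamma))=0$. Its degree in each variable is at most
$m/s<q_0$, so $\Phi=0$ by Lemma~\ref{identity}.

The coefficient of $Y_0^{m/s-1}(Y_1\cdots Y_{s-1})^{m/s}$ in $\Phi$ is the
sum of $(c\beta)^{q^i}$ over the multiples $i$ of $s$, which is the trace
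of $c\beta$ from $\bF$ to $\bK$. Hence this trace vanishes on the
$\bK$-basis $c_1\beta,\dots,c_{m/s}\beta$ of $\bF$, again a contradiction.
\end{proof}

\begin{lemma}\label{cone}
Let $n>t\ge 2$, let $k=t(m-1)-m/s$, and let
$U=\bF^{t-1}\oplus C(W_0,n-t+1)$. Then $U$ has rank $n$, defect $k$, and at
least $[n+k]-[t+k]$ points. If $q_0>m/s$, then $M(U)$ has no
$\PG(t,\bF_0)$-minor.
\end{lemma}

\begin{proof}
The defect of $U$ is $(t-1)(m-1)+(m-m/s-1)=k$. Each vector of $U$ outside
the $(t+k)$-dimensional subspace $\bF^{t-1}\oplus W_0$ spans a point of
weight $1$, which gives the bound on the number of points.

Suppose that $M(U)$ has a $\PG(t,\bF_0)$-minor. By Theorem~\ref{ftpg},
there are a contraction $U_1$ of $U$ and $\bF$-independent vectors
$v_0,\dots,v_t$ such that every nonzero $\bF_0$-linear combination of them
lies in a point of $U_1$. Let $U_2$ be obtained from $U_1$ by contracting
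the image of the summand $\bF^{t-1}$; thus $U_2$ is a contraction of
$C(W_0,n-t+1)$. The rank drops by at most $t-1$, so two of the $v_i$ have
independent images $v$ and $v'$. Every nonzero vector in
$\bF_0v+\bF_0v'$ lies in a point of $U_2$.

Apply Lemma~\ref{club} with $\Pi=\bF v+\bF v'$. The change of basis from
$v,v'$ to $e,f$ induces a M\"obius transformation that maps
$\bF_0\cup\{\infty\}$ into $W_0\cup\{\infty\}$. This contradicts
Lemma~\ref{nosubline}.
\end{proof}

\section{The main theorems}

\begin{proof}[Proof of Theorem~\ref{main1}]
If $\delta(U)\le k$, then, by~(\ref{minorbound}), each minor of $M(U)$ of
rank $t+1$ has at most $[t+1+k]=[ts]<q^{ts}\le|N|$ points. So $M(U)\in\cM$
for every $q$-space $U$ of defect at most $k$. In particular, $\cM$
contains all $\bF_q$-representable matroids. The only subfield of order
greater than $q$ is $\bF$, and $N\notin\cM$, so Lemma~\ref{reduction}
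applies. Let $k'$ be the integer that it provides.

By Lemma~\ref{findpg} with $\bK=\bF$, a $q$-space of large rank and defect
greater than $k$ gives a $\PG(t,\bF)$-minor, and hence an $N$-minor. Thus
$k'\le k$. The $q$-spaces in Lemma~\ref{scattered} show that $k'\ge k$.
Therefore, for large $n$, the rank-$n$ extremal matroids in $\cM$ are
exactly the largest of the matroids $M(U)$ with $r(U)=n$ and $\delta(U)=k$.
Lemma~\ref{scattered} gives their size, and shows that for $s\ge 3$ they
are the ones for which $U$ is scattered.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main2}]
As $t\ge 2$, the matroid $\PG(t,\bF_0)$ is not $\bF_q$-representable, but
it is representable over every subfield of $\bF$ of order greater than $q$.
So Lemma~\ref{reduction} gives integers $k',d\ge 0$ with
$h_{\cM}(n)=[n+k']-qd$ for large $n$. Since $\bF_0\subseteq\bK$,
Lemma~\ref{findpg} shows that $k'\le k$, which proves (i). If $q_0>m/s$,
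then Lemma~\ref{cone} shows that $k'\ge k$, which proves (ii).

If $m=s$, then $k=t(s-1)-1$, and Lemma~\ref{primeindex} shows that
$M(U)\in\cM$ for every $q$-space $U$ of defect $k$. Part (iii) now follows
from Lemma~\ref{scattered}, as in the previous proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main3}]
We have $q^{k+1}\le\ell<q^{k+2}$. The class $\cM$ contains all
$\bF_q$-representable matroids, and every larger finite subfield of $\bF$
has order greater than $\ell$. So Lemma~\ref{reduction} gives integers
$k',d\ge 0$ with $h_{\cM}(n)=[n+k']-qd$ for large $n$. If $k'>k$, then
Lemma~\ref{findline} yields a line minor of an extremal matroid with at
least $\ell+2$ points. Hence $k'\le k$.

Since $|\bF|>q^{k+1}$, there is a $(k+1)$-dimensional $\bF_q$-subspace $W$
of $\bF$. By Lemma~\ref{club}, each rank-$2$ minor of $M(C(W,n))$ has at
most $|W|+1\le\ell+1$ points, so this matroid is in $\cM$. The space
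$C(W,n)$ has one point of weight $k+1$, and its other points have weight
$1$. It therefore has
\[[n+k]-[k+1]+1=[n+k]-q[k]\]
points. It follows that $k'=k$ and $d\le[k]$.

Finally, suppose that $\ell+1\ge[k+2]$. If $k=0$, then $d\le[0]=0$. If
$k\ge 1$, then $|\bF|>q^2$, so Lemma~\ref{scattered} provides a scattered
$q$-space $U$ of rank $n$ and defect $k$. By~(\ref{minorbound}), each
rank-$2$ minor of $M(U)$ has at most $[k+2]\le\ell+1$ points. Thus
$M(U)\in\cM$, and $d=0$.
\end{proof}

\section*{References}
\newcounter{refs}
\begin{list}{[\arabic{refs}]}
{\usecounter{refs}\setlength{\leftmargin}{10mm}\setlength{\itemsep}{0mm}}

\item\label{bl}
A. Blokhuis, M. Lavrauw,
Scattered spaces with respect to a spread in $\PG(n,q)$,
Geom. Dedicata 81 (2000), 231--243.

\item\label{cmp}
B. Csajb\'ok, G. Marino, V. Pepe,
On the maximum field of linearity of linear sets,
Bull. Lond. Math. Soc. 56 (2024).

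\item\label{dv}
J. De Beule, G. Van de Voorde,
The minimum size of a linear set,
J. Combin. Theory Ser. A 164 (2019), 109--124.

\item\label{faure}
C.-A. Faure,
An elementary proof of the fundamental theorem of projective geometry,
Geom. Dedicata 90 (2002), 145--151.

\item\label{gkw}
J. Geelen, J.P.S. Kung, G. Whittle,
Growth rates of minor-closed classes of matroids,
J. Combin. Theory Ser. B 99 (2009), 420--427.

\item\label{gn1}
J. Geelen, P. Nelson,
The number of points in a matroid with no $n$-point line as a minor,
J. Combin. Theory Ser. B 100 (2010), 625--630.

\item\label{gn2}
J. Geelen, P. Nelson,
On minor-closed classes of matroids with exponential growth rate,
Adv. in Appl. Math. 50 (2013), 142--154.

\item\label{gn3}
J. Geelen, P. Nelson,
The densest matroids in minor-closed classes with exponential growth rate,
Trans. Amer. Math. Soc. 369 (2017); arXiv:1410.7676.

\item\label{gnw}
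J. Geelen, P. Nelson, Z. Walsh,
Excluding a line from $\mathbb C$-representable matroids,
arXiv:2101.12000.

\item\label{kl}
M.E. Kroeker, B. Lund,
Ordinary lines, point degrees, and matroid density,
arXiv:2610.21415.

\item\label{kung}
J.P.S. Kung,
Extremal matroid theory, in: Graph Structure Theory,
Contemp. Math. 147, American Mathematical Society, 1993, pp.~21--61.

\item\label{ln}
R. Lidl, H. Niederreiter,
Finite Fields, second edition,
Cambridge University Press, 1997.

\item\label{lp}
G. Lunardon, O. Polverino,
Translation ovoids of orthogonal polar spaces,
Forum Math. 16 (2004), 663--669.

\item\label{nelson}
P. Nelson,
Growth rate functions of dense classes of representable matroids,
J. Combin. Theory Ser. B 103 (2013), 75--92.

\item\label{nw}
P. Nelson, Z. Walsh,
The extremal function for geometry minors of matroids over prime fields,
arXiv:1703.03755.

\item\label{oxley}
J.G. Oxley,
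Matroid Theory, second edition,
Oxford University Press, 2011.

\end{list}
\end{document}
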